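\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\stmod}{{\sf stmod}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hb}{\overline{H}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\operatorname{H}}

\begin{document}

\title[Tensor nilpotence and global dimension]{Tensor Nilpotence and the Global Dimension of Commutative-by-Finite Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an affine commutative-by-finite Hopf algebra to have finite global dimension, in answer to a problem of Brown and Couto. The condition is that the commutative subalgebra is reduced and that one explicit morphism is tensor nilpotent in the stable module category of a finite-dimensional quotient. The order of nilpotence is bounded in advance, so the second requirement is a finite system of linear equations. For finite-dimensional Hopf algebras it reduces to Maschke's theorem.

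We then extend two theorems on virtually abelian groups to cocommutative commutative-by-finite Hopf algebras. The first is Serre's theorem: in characteristic $p$, the global dimension is finite exactly when there is no group-like element of order $p$ and no nonzero primitive element with zero $p$th power. The second is the Auslander--Kuranishi theorem: the group algebra of every finite group scheme is the quotient of such a Hopf algebra of finite global dimension by a smooth commutative normal Hopf subalgebra.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{From groups to commutative-by-finite Hopf algebras}
Let $\kk$ be an algebraically closed field. An affine Hopf algebra $H$ over $\kk$ is {\em commutative-by-finite} if it is a finite module over a commutative normal Hopf subalgebra $A$. Examples are group algebras of crystallographic groups, enveloping algebras in positive characteristic, and quantum groups at roots of unity. We call $H$ {\em regular} if it has finite global dimension.

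Three criteria for regularity are classical. A commutative affine Hopf algebra is regular if and only if it is reduced. A finite-dimensional Hopf algebra is regular if and only if the counit does not vanish on its integral. The group algebra of a finitely generated virtually abelian group in characteristic $p$ is regular if and only if the group has no element of order $p$; this is a case of Serre's theorem \cite{Se}. Brown and Couto \cite[Section 2]{BC} raised the problem of finding an easily checked necessary and sufficient criterion for all affine commutative-by-finite Hopf algebras.

The obvious candidates fail. Goodearl and Zhang \cite{GZ} constructed commutative-by-finite Hopf domains of infinite global dimension in characteristic zero, answering Questions J and K of \cite{Br} in the negative. Lu, Wu and Zhang \cite{LWZ} characterized regularity through homological integrals, but their conditions involve the top $\Ext$ groups over $H$ itself. For central $A$, regularity is related to classes of degree two in the cohomology of $H/A^+H$ by the work of Negron and Pevtsova \cite{NP}, which builds on \cite{Gu,BG}. That construction uses the centrality of $A$.

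In this paper we treat arbitrary normal $A$ by working in the stable module category of $\Hb=H/A^+H$. This is a monoidal triangulated category that need not be braided. The argument rests on three observations:
\begin{enumerate}
\item[$\bullet$] The complex $\kk\otimes^L_A\kk$ is a coalgebra object of the stable category, and $H$ is regular exactly when it is zero there. A coalgebra object is zero as soon as its counit is tensor nilpotent.
\item[$\bullet$] On a Hopf subalgebra that acts trivially on $A^+/(A^+)^2$, this complex is a tensor product of two-term complexes. They depend only on first order data.
\item[$\bullet$] Nilpotence ascends from a Hopf subalgebra when the induced module generates the stable category as a thick right ideal. In characteristic $p$, this can be arranged by replacing $A$ with a Frobenius power.
\end{enumerate}

\subsection{The nilpotence criterion}
Let $B$ be a commutative normal Hopf subalgebra over which $H$ is finite. Set
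\[
\Hb_B=H/B^+H, \qquad E_B=H^+/B^+H^+,
\]
and let $\pi_B: E_B\to \Hb_B^{\,+}$ be the natural surjection. It is a map of finite-dimensional $\Hb_B$-modules.

\begin{theorem}\label{T:A}
Let $H$ be an affine Hopf algebra that is finite over a commutative normal Hopf subalgebra $A$ of Krull dimension $d$. Choose $B$ and $N$ in either of the following ways:
\begin{enumerate}
\item[(i)] $B=A$ and $N=d$, if $\kk$ has characteristic zero or $A$ is central;
\item[(ii)] $B=\{a^{p^d}: a\in A\}$ and $N=d(d+1)$, if $\kk$ has characteristic $p>0$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is regular;
\item[(b)] $A$ is reduced and $\pi_B^{\otimes n}$ factors through a projective $\Hb_B$-module for some $n\geq 0$;
\item[(c)] $A$ is reduced and $\pi_B^{\otimes N}\in t\cdot\Hom_\kk\big(E_B^{\otimes N},(\Hb_B^{\,+})^{\otimes N}\big)$, where $t$ is a nonzero left integral of $\Hb_B$.
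\end{enumerate}
\end{theorem}

The second half of (c) asks whether one explicit vector lies in the image of one explicit matrix. No resolution of $H$ is needed, and no finite generation of cohomology is assumed. For $A=\kk$, condition (c) says $\epsilon(t)\neq0$. For $A=H$, it says that $H$ is reduced.

\subsection{Torsion in cocommutative Hopf algebras}
In the cocommutative case, regularity can be read from single elements.

\begin{theorem}\label{T:B}
Let $H$ be a cocommutative affine commutative-by-finite Hopf algebra in characteristic $p>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is regular;
\item[(b)] every finite-dimensional Hopf subalgebra of $H$ is semisimple;
\item[(c)] $H$ has no group-like element of order $p$ and no nonzero primitive element $x$ with $x^p=0$.
\end{enumerate}
\end{theorem}

Thus Question J of \cite{Br} has a positive answer for this class. For restricted enveloping algebras, (c) is the condition that the restricted nullcone is zero, familiar from \cite{FPa}. The theorem also covers Hopf algebras that are not generated by their group-like and primitive elements.

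\subsection{Realization of finite group schemes}
Auslander and Kuranishi \cite{AK} proved that every finite group is the holonomy group of a compact flat manifold. Their construction writes the group as $\mathsf F/\mathsf R$ with $\mathsf F$ free, and shows that $\mathsf F/[\mathsf R,\mathsf R]$ is torsion-free. We prove the corresponding statement for group schemes.

\begin{theorem}\label{T:C}
Let $G$ be a finite group scheme of order $n$. There is a regular affine cocommutative Hopf algebra $H$ with a commutative normal Hopf subalgebra $A$ such that $H/A^+H\cong\kk G$. The algebra $A$ is a smooth domain of dimension $(n-1)^2$, and $H$ is free of rank $n$ over it.
\end{theorem}

Negron and Pevtsova \cite{NP} call a finite-dimensional Hopf algebra {\em integrable} if it is the quotient of a regular noetherian Hopf algebra by a smooth central coideal subalgebra. They expected that the second Frobenius kernel of $\GL_n$ is not integrable, and we confirm this for $n\geq2$ in Section \ref{S:examples}. By Theorem \ref{T:C}, there is no such obstruction once central subalgebras are replaced by commutative normal ones.

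\subsection{Limits of the results}
Section \ref{S:examples} also shows that one cannot always take $B=A$ in Theorem \ref{T:A}, and that Theorem \ref{T:C} does not extend to all finite-dimensional Hopf algebras. We do not treat noetherian PI Hopf algebras that are not commutative-by-finite.

\section{Commutative-by-finite Hopf algebras and stable categories}

In this section we collect structural facts about the pair $(H,A)$ and two lemmas on nilpotence. Modules are left modules, complexes are graded homologically, and we write $\Delta(h)=h_1\otimes h_2$. For standard facts about Hopf algebras we refer to \cite{Mo}.

\subsection{The adjoint action}\label{SS:adjoint}
Fix an affine Hopf algebra $H$ that is finite over a commutative normal Hopf subalgebra $A$ of Krull dimension $d$. We use the following facts from \cite[Section 2]{BC}:
\begin{enumerate}
\item[(i)] $A$ is affine, and $H$ is noetherian with bijective antipode;
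\item[(ii)] $H$ is projective and faithfully flat over $A$ on either side;
\item[(iii)] $A^+H=HA^+$, the quotient $\Hb=H/A^+H$ is a finite-dimensional Hopf algebra, and $A$ is the algebra of $\Hb$-coinvariants of $H$.
\end{enumerate}
Write $\bar h$ for the image of $h$ in $\Hb$. The adjoint action $h\triangleright a=h_1aS(h_2)$ on $A$ factors through $\Hb$, because $A$ is commutative. One has
\begin{equation}\label{E:commute}
ha=(h_1\triangleright a)h_2 .
\end{equation}

\begin{lemma}\label{L:central}
For all $h\in H$ and $a\in A$,
\begin{equation}\label{E:cocentral}
\bar h_1\otimes (h_2\triangleright a)=\bar h_2\otimes (h_1\triangleright a).
\end{equation}
Consequently, the matrix coefficients of the $\Hb$-module $A$ generate a central Hopf subalgebra $D$ of $\Hb^*$.
\end{lemma}

\begin{proof}
We have $\Delta(h\triangleright a)=h_1a_1S(h_3)\otimes(h_2\triangleright a_2)$, and this element lies in $A\otimes A$. Projecting the first factor to $\Hb$ gives
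\[
\bar h_1S(\bar h_3)\otimes(h_2\triangleright a)=1\otimes(h\triangleright a).
\]
Apply this identity to $h_1$ and multiply the first factor on the right by $\bar h_2$. The result is \eqref{E:cocentral}, which says that every matrix coefficient is central in $\Hb^*$. The matrix coefficients span a subcoalgebra, so they generate a subbialgebra. A subbialgebra of a finite-dimensional Hopf algebra is a Hopf subalgebra.
\end{proof}

\begin{corollary}\label{C:kernel}
\leavevmode
\begin{enumerate}
\item[(a)] In characteristic zero, $\Hb$ has a Hopf subalgebra $K$ that acts trivially on $A$ and such that $\kk$ is a direct summand of the $\Hb$-module $\Hb\otimes_K\kk$.
\item[(b)] In characteristic $p$, the subspace $A_m=\{a^{p^m}:a\in A\}$ is a normal Hopf subalgebra of $H$ for each $m\geq 0$, and $H$ is finite over it.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $K=(\Hb^*/D^+\Hb^*)^*$. It acts trivially on $A$ because $D^+$ vanishes on it. Duality for exact sequences of finite-dimensional Hopf algebras gives $\Hb\otimes_K\kk\cong D^*$. The Hopf algebra $D^*$ is cocommutative, so it is a group algebra and is semisimple.

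(b) Since $\kk$ is perfect, $A_m$ is a Hopf subalgebra over which $A$ is finite. The adjoint action is dual to an algebra map $A\to A\otimes D$ with commutative target. This map sends $A_m$ into $A_m\otimes D$, so $A_m$ is stable under the left adjoint action. Applying the antipode gives stability under the right adjoint action.
\end{proof}

\subsection{Nilpotence and thick right ideals}\label{SS:stable}
Let $Q$ be a finite-dimensional Hopf algebra. We identify $\stmod(Q)$ with the quotient of the bounded derived category $D^b(Q)$ by the perfect complexes \cite{Ri}. The perfect complexes form a two-sided ideal, so this identification is monoidal. A morphism is {\em stably zero} if it is zero in $\stmod(Q)$. Restriction to a Hopf subalgebra preserves projective modules, by the Nichols--Zoeller theorem.

Let $t$ be a nonzero left integral of $Q$. A map $\kk\to X$ is stably zero if and only if it extends along the embedding $\kk\to Q$, $1\mapsto t$, that is, if and only if its image lies in $tX$. By duality, for a module map $g:M\to M'$,
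\begin{equation}\label{E:Higman}
g \text{ is stably zero}\quad\Leftrightarrow\quad g\in t\cdot\Hom_\kk(M,M').
\end{equation}

\begin{lemma}\label{L:induce}
Let $K\subseteq Q$ be a Hopf subalgebra and $g$ a morphism of $\stmod(Q)$ whose restriction to $K$ is zero. Then $g\otimes(Q\otimes_K\kk)=0$.
\end{lemma}

\begin{proof}
The map $h\otimes m\mapsto h_1m\otimes(h_2\otimes1)$ is a natural isomorphism $Q\otimes_KM\cong M\otimes(Q\otimes_K\kk)$. Induction preserves projective modules.
\end{proof}

For a morphism $g:M\to\kk$, the objects $X$ such that $g^{\otimes n}\otimes X=0$ for some $n$ form a thick right ideal in the sense of \cite{NVY}. We need the following quantitative form of this fact. The argument is the usual one for symmetric categories \cite[Section 2]{Ba}, written so that no tensor factors are interchanged.

\begin{lemma}\label{L:nil}
Let $g:M\to\kk$ be a morphism and $X\xrightarrow{i}Y\to X'\to\Sigma X$ a distinguished triangle in $\stmod(Q)$. If $g^{\otimes a}\otimes X=0$ and $g^{\otimes b}\otimes X'=0$, then $g^{\otimes(a+b)}\otimes Y=0$.
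\end{lemma}

\begin{proof}
By naturality, the composite of $g^{\otimes b}\otimes Y$ with $Y\to X'$ is zero. Hence $g^{\otimes b}\otimes Y=i\circ u$ for some $u:M^{\otimes b}\otimes Y\to X$. Therefore
\[
g^{\otimes(a+b)}\otimes Y=(g^{\otimes a}\otimes Y)\circ(M^{\otimes a}\otimes i)\circ(M^{\otimes a}\otimes u)
=i\circ(g^{\otimes a}\otimes X)\circ(M^{\otimes a}\otimes u)=0. \qedhere
\]
\end{proof}

\section{The coalgebra object $\kk\otimes_A^L\kk$}\label{S:coalgebra}

In this section we express the regularity of $H$ as the vanishing of one object of $\stmod(\Hb)$, and compare that object with the map $\pi=\pi_A$.

If $H$ is regular, then $\kk$ has finite projective dimension over $A$, since $H$ is projective over $A$. The group scheme $\operatorname{Spec}A$ is then smooth at the identity, so $A$ is reduced. {\em We assume throughout this section that $A$ is reduced.}

\subsection{The complexes $C$ and $F$}\label{SS:CF}
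For a complex $X$ of $H$-modules, write $\overline X=X/A^+X=\Hb\otimes_HX$. Since $\Delta(A)\subseteq A\otimes A$, there is a natural $\Hb$-linear map $\overline{X\otimes Y}\to\overline X\otimes\overline Y$.

Fix a resolution $P\to\kk$ by finitely generated projective $H$-modules with $P_0=H$, and put
\[
C=\overline P .
\]
This is a complex of finite-dimensional projective $\Hb$-modules with an augmentation $\epsilon:C\to\kk$. Since $P$ is also a projective resolution over $A$, the homology of $C$ is $\Tor^A_\bullet(\kk,\kk)$. It lies in degrees $0,\dots,d$, so we may view $C$ as an object of $D^b(\Hb)$.

A chain map $P\to P\otimes P$ lifting $\id_\kk$ induces
\[
\delta:C\to C\otimes C,
\]
and $(\epsilon\otimes\id)\delta$ is homotopic to $\id_C$. On the cohomology of the dual complex, $\delta$ induces the cup product of $\Ext_A^\bullet(\kk,\kk)$, which agrees with the Yoneda product. As $A$ is smooth, this is the exterior algebra on the dual of
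\[
W=A^+/(A^+)^2 .
\]

Let $F=\tau_{\leq1}C$. The functor $X\mapsto\overline X$ is right exact, so
\[
F=[\,E\longrightarrow\Hb\,],\qquad E=E_A=H^+/A^+H^+,
\]
in degrees $1$ and $0$. Its first homology is $\Tor_1^A(\kk,\kk)=W$, which gives an exact sequence
\begin{equation}\label{E:ses}
0\to W\to E\xrightarrow{\ \pi\ }\Hb^{\,+}\to0 .
\end{equation}
The first map is induced by $A^+\subseteq H^+$. By \eqref{E:commute}, the action of $\Hb$ on $W$ is the adjoint action.

Let $f:F\to\kk$ be the augmentation. It is represented by the map of complexes $[E\to\Hb]\to[\Hb^{\,+}\to\Hb]$, so it is isomorphic to $\Sigma\pi$ in $\stmod(\Hb)$. Hence, for every $n$,
\begin{equation}\label{E:fpi}
f^{\otimes n}\text{ is stably zero}\quad\Leftrightarrow\quad\pi^{\otimes n}\text{ is stably zero}.
\end{equation}

\subsection{Regularity and perfection}

\begin{proposition}\label{P:perfect}
The Hopf algebra $H$ is regular if and only if $C$ is perfect. In that case $C$ is quasi-isomorphic to a complex of projective $\Hb$-modules in degrees $0,\dots,d$.
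\end{proposition}

\begin{proof}
If $H$ is regular, then $P$ is homotopy equivalent to a bounded complex of finitely generated projectives. So is $C$.

Conversely, suppose that $C$ is perfect. The top term of $C'=\tau_{\leq d}C$ has finite projective dimension over the self-injective algebra $\Hb$, so it is projective. This proves the last assertion.

Now let $M$ be any $H$-module and $R\to M$ a projective resolution. A chain map $R\to P\otimes R$ lifting $\id_M$ gives maps
\[
\overline R\longrightarrow C\otimes\overline R\xrightarrow{\ \epsilon\otimes\id\ }\overline R
\]
whose composite is homotopic to the identity. The homology of $\overline R$ is $\Tor_\bullet^A(\kk,M)$, which vanishes above degree $d$. Thus, in the derived category of all $\Hb$-modules, $\overline R$ is a direct summand of $C'\otimes\tau_{\leq d}\overline R$. The latter is a complex of projective modules in degrees $0,\dots,2d$. It follows that
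\[
\Tor_i^H(\kk,M)=\HH_i(\kk\otimes_{\Hb}\overline R)=0\quad\text{for } i>2d .
\]
Since $H$ is noetherian, the right module $\kk$ has finite projective dimension. The global dimension of a Hopf algebra equals the projective dimension of its trivial module \cite{LL}, so $H$ is regular.
\end{proof}

\begin{corollary}\label{C:sufficient}
If $\pi^{\otimes n}$ is stably zero for some $n$, then $H$ is regular.
\end{corollary}

\begin{proof}
We may assume $n\geq1$. The counit $\epsilon$ is the composite
\[
C\longrightarrow C^{\otimes n}\longrightarrow F^{\otimes n}\xrightarrow{\ f^{\otimes n}\ }\kk,
\]
where the first map is an iterate of $\delta$. By \eqref{E:fpi}, $\epsilon$ is stably zero. Then so is $\id_C=(\epsilon\otimes\id)\delta$, and $C$ is perfect.
\end{proof}

\subsection{Hopf subalgebras that act trivially}
The converse of Corollary \ref{C:sufficient} holds after restriction to suitable Hopf subalgebras.

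\begin{proposition}\label{P:trivial}
Let $K\subseteq\Hb$ be a Hopf subalgebra that acts trivially on $W$. If $H$ is regular, then the restriction of $f^{\otimes d}$ to $K$ is stably zero.
\end{proposition}

\begin{proof}
By Proposition \ref{P:perfect}, $C$ is perfect over $K$. If $d=0$, then $C\cong\kk$ and there is nothing more to prove.

Let $d\geq1$ and choose a basis $v_1,\dots,v_d$ of $W^*$. Each $\ker v_i$ is a $K$-submodule of $E$, so
\[
F_i=[\,E/\ker v_i\longrightarrow\Hb\,]
\]
is a complex of $K$-modules. It is a quotient of $F$ through which $f$ factors, and its dual has cohomology $\kk1\oplus\kk v_i$. Consider the composite
\[
\theta:C\longrightarrow C^{\otimes d}\longrightarrow F^{\otimes d}\longrightarrow F_1\otimes\cdots\otimes F_d .
\]
On the cohomology of the dual complexes, $\theta$ sends the K\"unneth basis to the products $\pm v_{i_1}\cdots v_{i_j}$ with $i_1<\dots<i_j$. These form a basis of $\Ext_A^\bullet(\kk,\kk)$, so $\theta$ is a quasi-isomorphism. Therefore $F_1\otimes\cdots\otimes F_d$ is perfect over $K$, and $f^{\otimes d}$ factors through it.
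\end{proof}

\section{The nilpotence criterion}

In this section we prove Theorem \ref{T:A}. The remaining ingredient is a splitting result in positive characteristic.

\subsection{Frobenius powers}\label{SS:Frobenius}
Suppose that $\kk$ has characteristic $p$ and $A$ is reduced. By Corollary \ref{C:kernel}(b), Section \ref{S:coalgebra} applies to each pair $(H,A_m)$. Set
\[
H_m=H/A_m^+H,\qquad C_m=P/A_m^+P,\qquad Z_m=A/A_m^+A .
\]
Thus $H_0=\Hb$ and $C_0=C$. Because $A$ is smooth,
\begin{equation}\label{E:Zm}
Z_m\cong\kk[z_1,\dots,z_d]/(z_1^{p^m},\dots,z_d^{p^m}).
\end{equation}
By the faithful flatness of $H$ over $A$, the algebra $Z_m$ is a normal Hopf subalgebra of $H_m$, and $H_m\otimes_{Z_m}\kk=H_0$. Moreover,
\begin{equation}\label{E:Zperfect}
C_m=Z_m\otimes_AP\ \text{ is perfect over } Z_m,
\end{equation}
whether or not $H$ is regular.

\begin{proposition}\label{P:split}
The module $\kk$ is a direct summand of $C_0$ in $D^b(H_d)$.
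\end{proposition}

\begin{proof}
This is clear for $d=0$, so let $d\geq1$. Regard the surjections $C_d\to\cdots\to C_1\to C_0$ as maps of complexes of $H_d$-modules. The map $C_{m+1}\to C_m$ is dual to one that induces the restriction
\[
\Ext^\bullet_{A_m}(\kk,\kk)\longrightarrow\Ext^\bullet_{A_{m+1}}(\kk,\kk).
\]
This algebra map is zero in degree one, since $A_{m+1}^+\subseteq(A_m^+)^2$. Its source is generated in degree one, so it is zero in all positive degrees.

Let $I_m=\ker(C_m\to\kk)$. The complexes $I_m$ have homology in degrees $1,\dots,d$, and the maps $I_{m+1}\to I_m$ are zero on homology. In particular, the composite $\tau_{\geq j}I_{m+1}\to\tau_{\geq j}I_m\to\HH_j(I_m)[j]$ is zero, so its first map factors through $\tau_{\geq j+1}I_m$. Using this for $j=1,\dots,d$, we find that $I_d\to I_0$ factors through $\tau_{\geq d+1}I_0=0$.

It follows that $C_d\to C_0$ factors as $C_d\xrightarrow{\epsilon}\kk\xrightarrow{s}C_0$. Comparing zeroth homology gives $\epsilon s=\id_\kk$.
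\end{proof}

\subsection{Proof of Theorem \ref{T:A}}
By \eqref{E:Higman}, (c) implies (b). If $A$ is reduced, then so is $B$. Hence (b) implies (a), by Corollary \ref{C:sufficient} for the pair $(H,B)$.

Assume (a). We saw at the start of Section \ref{S:coalgebra} that $A$ is reduced. Let $f$ be the morphism of Section \ref{SS:CF} for the pair $(H,B)$. By \eqref{E:Higman} and \eqref{E:fpi}, it remains to show that $f^{\otimes N}$ is stably zero.

If $A$ is central and $B=A$, this is Proposition \ref{P:trivial} with $K=\Hb$.

In characteristic zero, take $K$ as in Corollary \ref{C:kernel}(a). Proposition \ref{P:trivial} and Lemma \ref{L:induce} give $f^{\otimes d}\otimes(\Hb\otimes_K\kk)=0$. Since $\kk$ is a summand of $\Hb\otimes_K\kk$, we get $f^{\otimes d}=0$.

Finally, consider case (ii), where $B=A_d$ and $\Hb_B=H_d$. The Hopf subalgebra $Z_d$ acts trivially on $B$, because $A$ is commutative. Proposition \ref{P:trivial} and Lemma \ref{L:induce} give
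\[
f^{\otimes d}\otimes H_0=0\quad\text{in }\stmod(H_d).
\]
The same then holds with any projective $H_0$-module in place of $H_0$. By Proposition \ref{P:perfect}, $C_0$ is quasi-isomorphic to a complex with $d+1$ terms, each projective over $H_0$. Lemma \ref{L:nil} now gives $f^{\otimes d(d+1)}\otimes C_0=0$. By Proposition \ref{P:split}, $f^{\otimes d(d+1)}=0$. \qed

\subsection{Detection of projectivity}
The same splitting gives a second criterion in positive characteristic.

\begin{corollary}
Suppose that $\kk$ has characteristic $p$ and $A$ is reduced. Then $H$ is regular if and only if every finite-dimensional $H_d$-module that is projective over $Z_d$ is projective.
\end{corollary}

\begin{proof}
Let $H$ be regular and $M$ projective over $Z_d$. Lemma \ref{L:induce} for $\id_M$ shows that $M\otimes H_0$ is projective. Hence $M\otimes C_0$ is perfect, and so is its summand $M$. Conversely, if $Z_d$ detects projectivity, then $C_d$ is perfect by \eqref{E:Zperfect}. Now apply Proposition \ref{P:perfect} to $(H,A_d)$.
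\end{proof}

\section{Serre's theorem for cocommutative Hopf algebras}

In this section we prove Theorem \ref{T:B}. Throughout, $\kk$ has characteristic $p$ and $H$ is cocommutative, hence pointed. By a {\em torsion element} we mean a group-like element of order $p$, or a nonzero primitive element $x$ with $x^p=0$.

\subsection{Sources of torsion}

\begin{lemma}\label{L:torsion}
A commutative and cocommutative affine Hopf algebra that is not reduced contains a torsion element.
\end{lemma}

\begin{proof}
Write the algebra as $\OO(S)$ for a commutative group scheme $S$. Since $\kk$ is perfect, $S_{\rm red}$ is a subgroup, and $S/S_{\rm red}$ is a nontrivial infinitesimal group scheme. Thus $\OO(S/S_{\rm red})\neq\kk$ is a finite-dimensional local Hopf subalgebra. A group-like element of it has $p$-power order. If $1$ is the only one, then this pointed Hopf algebra is connected and has a nonzero primitive element, which is nilpotent. In either case a suitable $p^i$th power is a torsion element.
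\end{proof}

A group scheme is {\em elementary} if it is isomorphic to $\mathbb G_{a(r)}\times(\mathbb Z/p)^s$ with $r,s\geq 0$. Its group algebra is commutative, and $z^p=0$ for every $z$ in the augmentation ideal. We use the following form of the detection theorem.

\begin{theorem}[\cite{Su}; see also \cite{FPe}]\label{T:Suslin}
Let $G$ be a finite group scheme and $M$ a finite-dimensional $\kk G$-module that is not projective. Then there are a field extension $\kk'/\kk$ and an elementary subgroup scheme of $G_{\kk'}$ over which $M_{\kk'}$ is not projective.
\end{theorem}

\subsection{Lifting torsion elements}
We keep the notation of Section \ref{SS:Frobenius}.

\begin{proposition}\label{P:lift}
Suppose that $A$ is reduced and that $H_2$ contains a torsion element whose image in $H_0$ is not a scalar. Then $H$ contains a torsion element.
\end{proposition}

\begin{proof}
Suppose first that the given element is group-like. Since $H$ is pointed, it lifts to a group-like element $g\in H$. Then $g^p$ is $H_2$-coinvariant, so $g^p\in A_2$ and $g^p=\mu^p$ for some $\mu\in A$. The algebras $A$ and $A\otimes A$ are reduced, so $p$th roots in them are unique. It follows that $\mu$ is group-like and that $g\mu g^{-1}=\mu$. Thus $(g\mu^{-1})^p=1$. Also $g\mu^{-1}\neq1$, because its image in $H_0$ is not $1$.

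Now suppose that the given element $x$ is primitive. Let $\rho:H\to H\otimes H_2$ be the coaction. The extension $A_2\subseteq H$ is faithfully flat and $H_2$-Galois, so $H$ is an injective $H_2$-comodule \cite[Theorem I]{Sc}. Extending the unit map $\kk\to H$ to the comodule $\kk\oplus\kk x$, we obtain $y\in H$ with
\[
\rho(y)=y\otimes1+1\otimes x .
\]
By cocommutativity, $K=\rho^{-1}(H\otimes\kk[x])$ is a Hopf subalgebra of $H$. Let $h\in K$, and write $\rho(h)=\sum_{i\leq j}c_i\otimes x^i$ with $j<p$. Coassociativity shows that $c_j$ is coinvariant, so $c_j\in A_2$. Then $\rho(h-c_jy^j)$ has smaller degree in $x$. By induction,
\[
K=A_2+A_2y+\dots+A_2y^{p-1}.
\]

Let $\bar x$ be the image of $x$ in $H_0$. By \eqref{E:commute} and cocommutativity, $ya-ay=\bar x\triangleright a$ for $a\in A$. The primitive element $\bar x$ acts on $A$ as a derivation, so $y$ commutes with $A_1$. Therefore $L=A_1K$ is a commutative Hopf subalgebra of $H$. It is finite over $A_1$, so it is affine of dimension $d$.

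Let $\overline L$ be the image of $L$ in $H_2$. It is generated by $x$ and the subalgebra $A_1/A_2^+A_1$, which has dimension $p^d$. This subalgebra does not contain $x$, since $\bar x\neq0$. Hence $\dim\overline L>p^d$. On the other hand, every element of $\overline L^{\,+}$ has zero $p$th power. If $L$ were reduced, it would be smooth of dimension $d$, and every quotient with this property would have dimension at most $p^d$. So $L$ is not reduced, and Lemma \ref{L:torsion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
A pointed Hopf algebra is free over its Hopf subalgebras \cite{Ra}. Hence (a) implies that $\kk$ has finite projective dimension over every finite-dimensional Hopf subalgebra, which gives (b). A torsion element generates a Hopf subalgebra isomorphic to $\kk[z]/(z^p)$ as an algebra, so (b) implies (c).

Suppose that $H$ is not regular. We must find a torsion element. By Lemma \ref{L:torsion}, we may assume that $A$ is reduced. It suffices to find a torsion element after extending scalars to an algebraically closed field $\kk'$. Indeed, $H_{\kk'}$ has the same group-like elements as $H$, and its primitive elements are spanned by those of $H$. On a finite-dimensional space of primitive elements, the equation $x^p=0$ defines a closed cone, to which the Nullstellensatz applies.

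Write $H_m=\kk G_m$ and $Z_m=\kk N_m$, where $G_m$ is a finite group scheme and $N_m=\ker(G_m\to G_0)$. By Proposition \ref{P:perfect}, $C_3$ is not perfect. Our constructions commute with extension of scalars to $\kk'$. So by Theorem \ref{T:Suslin} we may assume that $C_3$ is not perfect over some elementary subgroup scheme $U\subseteq G_3$. By \eqref{E:Zperfect}, $U$ is not contained in $N_3$.

Let $U'$ be the image of $U$ in $G_2$. It is nontrivial, and $U'\cap N_2$ is the image of $U\cap N_3$. An element $z$ of the augmentation ideal of $\kk(U\cap N_3)\subseteq Z_3$ satisfies $z^p=0$. In the coordinates \eqref{E:Zm}, this forces $z\in(z_1^{p^2},\dots,z_d^{p^2})$, so $z$ maps to zero in $Z_2$. Hence $U'\cap N_2$ is trivial, and $\kk U'$ embeds in $H_0$.

The Hopf algebra $\kk U'\neq\kk$ is commutative and local, so it contains a torsion element by Lemma \ref{L:torsion}. This element satisfies the hypothesis of Proposition \ref{P:lift}, which completes the proof. \qed

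\section{Realization of finite group schemes}

In this section we prove Theorem \ref{T:C}. We extend $G$ by means of a universal $2$-cocycle. For a finite group this gives the group algebra of $\mathsf F/[\mathsf R,\mathsf R]$, where $\mathsf F$ is free on the nonidentity elements. Corollary \ref{C:sufficient} takes the place of the free action on Euclidean space.

\subsection{The group of cocycles}
Let $G$ be a finite group scheme of order $n$, and let $\OO=\OO(G)$. For a commutative $\kk$-algebra $R$, let $T(R)$ be the group of morphisms $\tau:G_R^3\to\mathbb G_{m,R}$ such that
\[
\tau(a,a,b)=\tau(a,b,b)=1,\qquad \tau(b,c,e)\,\tau(a,b,e)=\tau(a,c,e)\,\tau(a,b,c)
\]
for all points $a,b,c,e$ of $G_R$. The group scheme $G$ acts on $T$ by group automorphisms, through
\[
(g\tau)(a,b,c)=\tau(g^{-1}a,g^{-1}b,g^{-1}c).
\]
For $\tau\in T(R)$, set $s_\tau(g,h)=\tau(1,g,gh)$.

\begin{lemma}\label{L:T}
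The map $\tau\mapsto s_\tau$ identifies $T$ with the open subscheme of invertible elements in the affine space $1+\OO^+\otimes\OO^+$. In particular, $T$ is a smooth connected commutative affine group of dimension $(n-1)^2$.
\end{lemma}

\begin{proof}
Put $u(a,b)=\tau(1,a,b)$. Then $u(1,b)=u(a,a)=1$, and the cocycle identity at $(1,a,b,c)$ reads
\[
\tau(a,b,c)=u(b,c)\,u(a,c)^{-1}u(a,b).
\]
Conversely, for every invertible function $u$ with $u(1,b)=u(a,a)=1$, this formula defines a point of $T$ with $\tau(1,a,b)=u(a,b)$. After the substitution $s(g,h)=u(g,gh)$, the conditions on $u$ become $s(1,h)=s(g,1)=1$. They say that $s\in1+\OO^+\otimes\OO^+\otimes R$. Invertibility of $s$ is the nonvanishing of a determinant.
\end{proof}

\subsection{The extension}
Let $A=\OO(T)$, which is commutative and cocommutative. For a finite-dimensional commutative algebra $R$, let $X(R)$ be the group of characters of $T_R$. It carries the action $(g\chi)(\tau)=\chi(g^{-1}\tau)$ of $G(R)$. For $g,h\in G(R)$, define $\sigma(g,h)\in X(R)$ by $\tau\mapsto s_\tau(g,h)$. The cocycle identity at $(1,g,gh,ghl)$ gives
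\[
g\sigma(h,l)\cdot\sigma(g,hl)=\sigma(gh,l)\cdot\sigma(g,h),
\]
and $\sigma(1,h)=\sigma(g,1)=1$. Hence
\[
(\chi,g)(\psi,h)=(\chi\cdot g\psi\cdot\sigma(g,h),\,gh)
\]
is a group law on $X(R)\times G(R)$, natural in $R$.

The sets $X(R)$, $G(R)$ and $X(R)\times G(R)$ are the sets of coalgebra maps from $R^*$ to $A$, $\kk G$ and $A\otimes\kk G$, respectively. Every coalgebra is the union of its finite-dimensional subcoalgebras. So, by Yoneda's lemma, this group law makes the coalgebra
\[
H=A\otimes\kk G
\]
into a cocommutative Hopf algebra, with product
\begin{equation}\label{E:product}
(a\otimes x)(b\otimes y)=a\,(x_1\cdot b)\,\sigma(x_2,y_1)\otimes x_3y_2 .
\end{equation}
Here $\sigma:\kk G\otimes\kk G\to A$ is the coalgebra map given by $\sigma(x,y)(\tau)=\langle s_\tau,x\otimes y\rangle$. By construction, $A=A\otimes1$ is a normal Hopf subalgebra, $H$ is free of rank $n$ over it, and $H/A^+H=\kk G$.

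\begin{proposition}\label{P:free}
The $\kk G$-module $E=H^+/A^+H^+$ is free of rank $n-1$.
\end{proposition}

\begin{proof}
Let $E'\subseteq E$ be the submodule generated by the classes of $1\otimes y$, for $y\in\kk G^+$. It surjects onto $\kk G^+$. For $a\in A$ and $z\in\kk G$, one has
\[
a\otimes z\equiv\epsilon(a)\otimes z+a\otimes\epsilon(z)-\epsilon(a)\epsilon(z)\pmod{A^+H^+}.
\]
Thus, for $x,y\in\kk G^+$, formula \eqref{E:product} gives
\[
(1\otimes x)(1\otimes y)\equiv1\otimes xy+\sigma(x,y)\otimes1\pmod{A^+H^+}.
\]
So $E'$ contains the classes of the functions $\sigma(x,y)$. The pairing of $\kk G^+$ with $\OO^+$ is perfect. By Lemma \ref{L:T}, these functions therefore span $W=A^+/(A^+)^2$. Now \eqref{E:ses} shows that $E'=E$.

We have obtained a surjection $(\kk G)^{n-1}\to E$. It is an isomorphism, because \eqref{E:ses} gives $\dim E=(n-1)^2+(n-1)=n(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
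The algebra $A$ is a smooth domain of dimension $(n-1)^2$ by Lemma \ref{L:T}. By Proposition \ref{P:free}, the map $\pi$ has projective source, so it is stably zero. Corollary \ref{C:sufficient} shows that $H$ is regular.
\end{proof}

\section{Examples}\label{S:examples}

In this section we show that several hypotheses and conclusions above cannot be improved.

\subsection{The Jordan plane in characteristic two}
The passage from $A$ to a Frobenius power in Theorem \ref{T:A} is necessary.

\begin{example}
Let $p=2$ and $H=\kk\langle w,x\rangle/(wx-xw-w^2)$, with $w$ and $x$ primitive. This is an Ore extension of $\kk[w]$, so it is regular. Put $y=w^2$ and $v=w+x$. Then $y$ is central, $vx-xv=y$, and $v^2=x^2$. Thus $A=\kk[x,y]$ is a commutative normal Hopf subalgebra, $H=A\oplus Av$, and $\Hb=\kk[v]/(v^2)$.

Since $v^2\in A^+H^+$, the class of $v$ spans a trivial submodule of $E_A$. Hence $\pi_A$ is a split surjection onto $\Hb^{\,+}\cong\kk$, and none of its tensor powers is stably zero.
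\end{example}

\subsection{Second Frobenius kernels}
We use the finiteness theorem of Negron and Pevtsova \cite{NP}: if $Q$ is integrable, then there are finitely many classes in $\Ext^2_Q(\kk,\kk)$ such that, for every finite-dimensional $M$, the module $\Ext_Q^\bullet(\kk,M)$ is finite over the subalgebra they generate.

The next proposition shows that the subalgebra $A$ in Theorem \ref{T:C} cannot always be chosen central.

\begin{proposition}
For $n\geq2$, the group algebra of the second Frobenius kernel $G$ of $\GL_n$ is not integrable.
\end{proposition}

\begin{proof}
Let $U\cong\mathbb G_{a(1)}$ be the first Frobenius kernel of the root subgroup in position $(1,2)$. It is normalized by the subgroup $\mu_{p^2}\subseteq G$ of matrices $\operatorname{diag}(c,1,\dots,1)$. The image of the restriction map $\HH^2(G,\kk)\to\HH^2(U,\kk)$ is fixed by $\mu_{p^2}$. But $\HH^2(U,\kk)$ is a line of weight $\pm p$, which is nonzero in $\mathbb Z/p^2$. So this restriction map is zero.

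By Shapiro's lemma, $\HH^\bullet(U,\kk)=\Ext^\bullet_G(\kk,M)$ for a finite-dimensional module $M$. It is infinite-dimensional and is annihilated by $\HH^2(G,\kk)$. This contradicts the finiteness theorem if $\kk G$ is integrable.
\end{proof}

\subsection{The Fomin--Kirillov algebra}
Let $\kk=\mathbb C$, let $\mathcal E_3$ be the Fomin--Kirillov algebra of dimension $12$, and let $Q=\mathcal E_3\#\kk S_3$ be its bosonization.

\begin{proposition}
There is no regular affine Hopf algebra $H$, finite over a commutative normal Hopf subalgebra $A$, such that $H/A^+H\cong Q$.
\end{proposition}

\begin{proof}
The algebra $Q$ is generated by the transpositions $g$ and by elements $x_g$ with $\Delta(x_g)=x_g\otimes1+g\otimes x_g$. For such a pair $(H,A)$, identity \eqref{E:cocentral} would give
\[
x_g\otimes a+g\otimes(x_g\triangleright a)=1\otimes(x_g\triangleright a)+x_g\otimes(g\triangleright a).
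\]
The elements $1$, $g$ and $x_g$ are linearly independent, so $Q$ acts trivially on $A$. By \eqref{E:commute}, $A$ is central, and $Q$ is integrable.

The finiteness theorem and Shapiro's lemma now imply that $\Ext^\bullet_{\mathcal E_3}(\kk,\kk)$ is finite over a subalgebra generated in degree two. However, \c Stefan and Vay \cite{SV} proved that this algebra is a polynomial ring $\mathcal E_3^![X]$ over the quadratic dual $\mathcal E_3^!$, with $X$ of degree four. All classes of degree two lie in $\mathcal E_3^!$, which is a contradiction.
\end{proof}

\end{document}
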